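\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
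\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A shuffle algebra proof of polynomiality for cluster realizations of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ip and Ye that the Chevalley generators of a quantum group are polynomials in every cluster of the standard, parabolic and zero Casimir realizations. Two lemmas of linear algebra replace both sign coherence and the positivity of quantum theta functions. They also show that the coefficients are nonnegative in the standard and parabolic realizations of every Lie type. For the zero Casimir realization we obtain integer coefficients, but we do not prove the nonnegativity that Ip and Ye also assert.
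\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\cU_q(\fg)$ be the quantum group of a semisimple Lie algebra $\fg$, and let $\fD_q(\fg)$ be the Drinfeld double of its Borel part. Schrader and Shapiro \cite{SS19} embedded $\fD_q(\fg)$ into the quantum torus of a quiver in type $A$, and Ip \cite{Ip18} did so in all types. Goncharov and Shen \cite{GS} interpreted the embedding through local systems on a punctured disk, and showed that its image stays Laurent under all mutations. Two variants came from the theory of positive representations: the parabolic realization of Ip \cite{Ip20}, and the zero Casimir realization of Ip and Man \cite{IM22}.

Ip conjectured in \cite{Ip18,Ip20} that no mutation sequence produces a negative power of a cluster variable in a Chevalley generator. Ip and Ye \cite{IY25} settled the conjecture. They control the exponents by the sign coherence of $c$-vectors \cite{GHKK}, and the coefficients by the positivity of quantum theta functions \cite{DM21}. These results rest on scattering diagrams and on cohomological Donaldson--Thomas theory. Our purpose is to prove the following without them.

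\begin{mainthm}[Theorem \ref{MainThm}]
Let $\fg$ be simple, with lacing number $d\in\{1,2,3\}$. Under each of the homomorphisms
\begin{align*}
\kappa&: \fD_q(\fg) \to \cO_q(\cX), &
\overline{\kappa}&: \fD_q(\fg) \to \cO_q(\overline{\cX}), &
\kappa_0&:\fD_q(\fg) \to \cO_q(\cX^0)
\end{align*}
of Section \ref{sec:repn}, the generators $\bfE_i,\bfF_i,\bfK_i,\bfK_i'$ are polynomials in the quantum cluster variables of every seed. The coefficients lie in $\N[q^{\pm1/d}]$ for $\kappa$ and $\overline\kappa$, and in $\Z[q^{\pm1/d}]$ for $\kappa_0$.
\end{mainthm}

The semisimple case follows by treating each simple factor separately. The root $q^{1/d}$ is suppressed in the statement of \cite{IY25}, but it already occurs in the mutation formulas. \emph{We fall short of that statement in one respect}: it also asserts that the coefficients of $\kappa_0(\bfE_i)$ and $\kappa_0(\bfF_i)$ are nonnegative. For this we have only a conditional result. It is given in Section \ref{sec:discussion}, where we also explain why unfolding alone does not supply the sign.

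The idea is to write down the expansion in each seed directly. To a seed and a frozen index we attach a graded algebra $S^0$ of symmetric polynomials and an $S^0$-module $S^1$. The module is free, so the ratio $(\ch S^0)^{-1}\ch S^1$ of their characters is itself the character of a graded vector space. It therefore has neither negative exponents nor negative coefficients. A Hodge star operator shows that this ratio obeys the quantum mutation rule. Unequal multipliers need no separate treatment, because we work in characteristic $p$, where $(y-y')^p=y^p-y'^p$.

Several ingredients come from earlier work. Shuffle algebras go back to Feigin and Odesskii \cite{FO97}. For equal multipliers our product is that of Kontsevich and Soibelman \cite{KS11}, who also found the mutation rule for the Donaldson--Thomas series of a quiver with potential. Nagao \cite{Nag13}, Efimov \cite{Efi11} and Davison \cite{Dav18} used ratios of such series to describe cluster variables. The closest construction to ours is the spherical shuffle algebra of Gaiotto, Grygoryev and Li \cite{GGL24}. They proposed it as a model of the cohomological Hall algebra that needs no potential, and compatibility with mutation is part of their proposal. The two algebras differ in general \cite{Dav25}, and we use no comparison between them.

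Lemma \ref{Free} adapts the usual freeness argument for Hopf modules, with the localized coproduct of \cite{Dav17} in mind. A similar separation of variables appears in \cite{OAI26}, in an algebraic proof of positivity for skew-symmetric wall-crossing. Lemma \ref{Mutation} is modeled on the duality of Grassmannians and on reflections of Nichols algebras \cite{Hec06}. For skew-symmetric seeds at $q=1$, Labardini-Fragoso and Schumann \cite{LS22} expressed the functions of Proposition \ref{Formula} through $F$-polynomials of projective representations.

Section \ref{sec:prelim} fixes conventions on quantum cluster algebras, and Section \ref{sec:repn} recalls the three realizations. Section \ref{sec:polynomial} contains the whole proof. Section \ref{sec:discussion} discusses the remaining question of signs for $\kappa_0$.

\section{Preliminaries on quantum cluster algebras}
\label{sec:prelim}

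\subsection{Seeds and mutations}

Our conventions are those of \cite{FG09}, in the form used in \cite{IY25}. Write $[a]_+=\max(a,0)$ and $\N=\{0,1,2,\dots\}$.

\begin{defn}
Let $N$ be a lattice with a skew-symmetric form $\{\cdot,\cdot\}:N\times N\to\Q$. A \emph{seed} $\s$ consists of a basis $(\bfe_i)_{i\in I}$ of $N$, a subset $I_\uf\subset I$ of \emph{unfrozen} indices, and \emph{multipliers} $d_i\in\Q_{>0}$, such that
\[
\ve_{kj}:=d_k\{\bfe_k,\bfe_j\}\in\Z\qquad (k\in I_\uf,\ j\in I).
\]
For $k\in I_\uf$, the \emph{mutation} $\mu_k(\s)$ has the same multipliers and the basis
\begin{equation}\label{SeedMut}
\bfe_k'=-\bfe_k,\qquad \bfe_i'=\bfe_i+[\ve_{ki}]_+\bfe_k\quad(i\neq k).
\end{equation}
\end{defn}

We put $N_\s^+=\bigoplus_i\N\bfe_i$. The seeds of a mutation class are indexed by the tree of mutation sequences starting at an initial seed.

\subsection{Quantization}

Fix a sufficiently divisible integer $\ell$. The \emph{quantum torus} of $N$ has basis $(z^n)_{n\in N}$ over $\C[q^{\pm1/\ell}]$ and product
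\begin{equation}\label{Torus}
z^nz^m=q^{-\{n,m\}}z^{n+m}.
\end{equation}
Coefficients always refer to this basis. The \emph{cluster variables} of $\s$ are $X_i=z^{\bfe_i}$. An element is a polynomial in them exactly when it is supported in $N_\s^+$.

We also use the \emph{completion at $\s$}. It consists of formal sums with coefficients in $\C((q^{1/\ell}))$ that are supported in finitely many translates of $N_\s^+$. Put
\[
q_k=q^{1/d_k},\qquad \Phi_k(X)=\prod_{s\ge0}(1+q_k^{2s+1}X).
\]
The series $\Phi_k$ is the inverse of the quantum dilogarithm.

\begin{defn}
A \emph{regular element} $f\in\cO_q(\cX)$ is a family of elements $f_\s$ of the quantum torus, one for each seed, such that in the completion at $\s$
\begin{equation}\label{QMut}
f_{\mu_k(\s)}=\Phi_k(X_k)\,f_\s\,\Phi_k(X_k)^{-1}\qquad(k\in I_\uf).
\end{equation}
\end{defn}

For $\ve=d_k\{\bfe_k,n\}$, the rule \eqref{Torus} gives
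\begin{equation}\label{MonoMut}
\Phi_k(X_k)\,z^n\,\Phi_k(X_k)^{-1}=
\begin{cases}
z^n\prod_{s=1}^{\ve}(1+q_k^{1-2s}X_k) & \ve\ge0,\\[2pt]
z^n\prod_{s=1}^{-\ve}(1+q_k^{2s-1}X_k)^{-1} & \ve<0.
\end{cases}
\end{equation}
The second expression is not a Laurent polynomial. Hence
\begin{equation}\label{Sink}
f\text{ regular and }f_\s=z^n\quad\Longrightarrow\quad \{\bfe_k,n\}\ge0\text{ for all }k\in I_\uf.
\end{equation}

\section{Quantum groups and their cluster realizations}
\label{sec:repn}

Let $\fg$ be simple with lacing number $d$. For a node $i$ of the Dynkin diagram, put $q_i=q$ if the simple root is long and $q_i=q^{1/d}$ if it is short. The algebra $\fD_q(\fg)$ has generators $\bfE_i,\bfF_i,\bfK_i^{\pm1},\bfK_i'^{\pm1}$. Of its relations we need only
\begin{equation}\label{Relations}
\bfK_i\bfE_i=q_i^{2}\bfE_i\bfK_i,\qquad
\bfK_i'\bfE_i=q_i^{-2}\bfE_i\bfK_i',\qquad
[\bfE_i,\bfF_i]=(q_i-q_i^{-1})(\bfK_i'-\bfK_i).
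\end{equation}

\subsection{Punctured disk and parabolic realizations}

A reduced word $\bfi_0$ of the longest element $w_0$ of the Weyl group determines a seed $\bfD(\bfi_0)$ and a homomorphism $\kappa:\fD_q(\fg)\to\cO_q(\cX)$. For a proper subset $J$ of the nodes, write $w_0=w_J\overline w$, where $w_J$ is the longest element of the parabolic subgroup. A reduced word $\overline\bfi$ of $\overline w$ determines a seed $\bfD(\overline\bfi)$ and a homomorphism $\overline\kappa:\fD_q(\fg)\to\cO_q(\overline\cX)$. In both seeds every multiplier is $1$ or $d$.

We use the following facts from the construction of these maps. They are also the starting point of \cite{IY25}.

\begin{thm}[Ip, Goncharov--Shen]\label{Input}
Let $\phi$ be $\kappa$ or $\overline\kappa$.
\begin{enumerate}
\item The images of $\bfE_i,\bfF_i,\bfK_i^{\pm1},\bfK_i'^{\pm1}$ are regular.
\item In the initial seed, $\phi(\bfK_i)$ and $\phi(\bfK_i')$ have the form $z^n$.
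\item Each of $\phi(\bfE_i)$ and $\phi(\bfF_i)$ equals a frozen cluster variable in some seed, which depends on the generator.
\end{enumerate}
\end{thm}

For $\kappa$, see \cite[Theorem 4.14]{Ip18} and \cite[Theorem 3.21 and Lemma 15.5]{GS}. For $\overline\kappa$, see \cite[Theorem 5.2]{Ip20} and the proof of \cite[Lemma 5.18]{Ip20}. The numbering is that of the versions cited in \cite{IY25}.

\subsection{Zero Casimir realization}
\label{sec:repn:zero}

Call a subset $O\subset I_\uf$ \emph{symmetric} if neither $d_s$ nor the linear form $\{\bfe_s,\cdot\}$ depends on $s\in O$. The variables $X_s$, $s\in O$, then commute. Let $r=|O|$. The \emph{folded seed} replaces the indices in $O$ by a single unfrozen index $*$, with
\[
\bfe_*=\sum_{s\in O}\bfe_s,\qquad d_*=d_s/r.
\]
Its lattice $N^0\subset N$ is spanned by $\bfe_*$ and the $\bfe_j$ with $j\notin O$.

Let $J$ be a subdiagram of type $A_{r-1}$. A mutation sequence of Schrader and Shapiro \cite{SS17}, applied to the $J$-part of $\bfD(\bfi_0)$, leads to a seed with a symmetric set $O$ of size $r$. In this seed the images under $\kappa$ of the generators are symmetric in $(X_s)_{s\in O}$. The folded seed defines $\cO_q(\cX^0)$. The homomorphism $\kappa_0$ of \cite[Theorems 4.5 and 5.1]{IM22} is obtained from $\kappa$ by specializing the elementary symmetric polynomials in these variables according to
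\begin{equation}\label{Special}
\prod_{s\in O}(1+TX_s)\longmapsto 1+T^rX_*,
\end{equation}
where $T$ is a formal variable; see also \cite[Section 4.2]{IY25}.

\section{Polynomiality}
\label{sec:polynomial}

\subsection{The shuffle algebra of a seed}
\label{sec:shuffle}

Let $p$ be a prime and let $d$ be a power of $p$, possibly $1$. Consider a seed $\s$ whose unfrozen multipliers are integers dividing $d$. Fix a frozen index and call it $0$. The span of $\bfe_0$ and the unfrozen $\bfe_i$ is preserved by mutation, so we may ignore the other frozen indices and take $I=I_\uf\sqcup\{0\}$.

Put $v=q^{1/d}$. Set $\delta_i=d/d_i$ for $i\in I_\uf$, so that $q_i=v^{\delta_i}$, and set $\delta_0=0$. Define
\[
a_{ii}=-\delta_i,\qquad a_{ij}=[d\{\bfe_j,\bfe_i\}]_+\quad(i\neq j),\qquad
a(n,m)=\sum_{i,j}a_{ij}n_im_j,
\]
where $n=\sum n_i\bfe_i$ and $m=\sum m_i\bfe_i$. For unfrozen $k$ and $i\ne k$ we have
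\begin{equation}\label{Divisible}
a_{ik}=\delta_k[\ve_{ki}]_+,\qquad a_{ki}=\delta_k[-\ve_{ki}]_+.
\end{equation}

A \emph{dimension vector} is an $n\in N_\s^+$ with $n_0\le1$. Let $A_n$ be a set of \emph{letters}, of which $n_i$ have \emph{color} $i$. A letter of unfrozen color is an indeterminate of degree one over $\F_p$. The letter of color $0$, if present, has the value $0$. Let $R_n$ be the polynomial ring over $\F_p$ generated by the powers $y^{\delta_i}$, where $y$ runs over the unfrozen letters and $i$ is the color of $y$.

For distinct letters $y,y'$ of colors $i,j$, and for a total order $\prec$ on $A_n$, put
\[
\zeta(y,y')=(y-y')^{a_{ij}},\qquad \zeta_\prec=\prod_{y\prec y'}\zeta(y,y').
\]
The unfrozen $\delta_i$ are powers of $p$. So for $i\neq j$, \eqref{Divisible} shows that $\zeta(y,y')\in R_n$. For $i=j$ we have $\zeta(y,y')=(y^{\delta_i}-y'^{\delta_i})^{-1}$.

\begin{defn}
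Let $\Sym$ denote the sum over the group $\fS_n$ of permutations of $A_n$ that preserve colors. Define
\[
S_n=\sum_{\prec}\Sym(R_n\zeta_\prec),\qquad S^0=\bigoplus_{n_0=0}S_n,\qquad S^1=\bigoplus_{n_0=1}S_n.
\]
For $n_0=1$, let $D_n\subset S_n$ be the same sum taken over the orders whose first letter is unfrozen. Put $V_\s=\bigoplus_{n_0=1}S_n/D_n$.
\end{defn}

An antisymmetrized polynomial is divisible by the Vandermonde determinant, so $S_n$ is a graded subspace of $R_n$. For $f\in S_n$ and $g\in S_m$ with $n_0+m_0\le1$, the \emph{shuffle product} is
\begin{equation}\label{Shuffle}
f*g=\sum_{A_{n+m}=B\sqcup C}f(B)\,g(C)\,\zeta(B,C),\qquad \zeta(B,C)=\prod_{y\in B,\ y'\in C}\zeta(y,y'),
\end{equation}
where $B$ and $C$ have dimension vectors $n$ and $m$. It concatenates orders:
\begin{equation}\label{Concat}
\Sym(h\zeta_\prec)*\Sym(h'\zeta_{\prec'})=\Sym(hh'\zeta_{\prec\prec'}),
\end{equation}
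where $\prec\prec'$ lists the letters of the first factor before those of the second. Thus $S^0$ is an associative algebra, $S^1$ is an $S^0$-bimodule, and $\bigoplus D_n=S^0_+*S^1$. Here $S^0_+$ is the part of $S^0$ with $n\neq0$.

The \emph{weight} of a homogeneous $f\in S_n$ is $\wt f=2\deg f-a(n,n)$. For a space $U$ graded by dimension vector and weight, put
\[
\ch U=\sum_{n,w}\dim_{\F_p}(U_{n,w})\,v^wz^n.
\]
Since $a(n,m)-a(m,n)=-d\{n,m\}$, formula \eqref{Shuffle} gives
\[
\wt(f*g)=\wt f+\wt g-d\{n,m\}.
\]
This matches \eqref{Torus}. Consequently, if $*$ induces an isomorphism $U_1\otimes U_2\to U$, then $\ch U=\ch U_1\cdot\ch U_2$.

\begin{eg}
Let $d=1$, let $\{\bfe_0,\bfe_1\}=b\ge0$, and take $n=\bfe_0+\bfe_1$. The two orders give $\zeta_\prec=1$ and $\zeta_\prec=y^b$, so $S_n/D_n=\F_p[y]/(y^b)$. The coefficient of $z^n$ in $\ch V_\s$ is $q^{1-b}+q^{3-b}+\dots+q^{b-1}$.
\end{eg}

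\subsection{Main results}

We keep the assumptions of Section \ref{sec:shuffle}.

\begin{lem}\label{Free}
The left $S^0$-module $S^1$ is free, and $\ch S^1=\ch S^0\cdot\ch V_\s$.
\end{lem}

\begin{proof}
Lift a homogeneous basis of $V_\s$ to homogeneous elements $f_\lambda\in S_{m_\lambda}$. They generate $S^1$, by induction on the number of letters. It remains to exclude a relation
\[
\sum_\lambda g_\lambda*f_\lambda=0\quad\text{in }S_n,
\]
where the sum is finite and nonempty, and $0\neq g_\lambda\in S_{n-m_\lambda}$.

Among the $m_\lambda$ that occur, choose $m$ with the largest number of letters. Fix a splitting $A_n=B\sqcup C$ in which $C$ has dimension vector $m$. Let $\K=\F_p(B)$, and let $\widehat R$ be the completion of $\K\otimes R_m$ by degree in the letters of $C$. Every factor $\zeta(y,y')$ involving a letter of $B$ is a unit of $\widehat R$. Let $\widehat D\subset\widehat R$ be the completion of $\K\otimes D_m$. It is stable under multiplication by $\fS_m$-invariant series, since these can be moved inside $\Sym$.

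Consider the terms of $g_\lambda*f_\lambda$ in which $g_\lambda$ receives a letter of $C$. Expand them by \eqref{Concat}, and group the permutations into cosets $\fS_m\sigma$, where $\fS_m$ permutes $C$. Each coset contributes $\Sym(h\zeta_\prec)$, where now $\Sym$ and $\prec$ refer to $C$, and $h\in\widehat R$ absorbs all factors involving $B$. The first letter of $\prec$ is one received by $g_\lambda$, so it is unfrozen. These terms therefore add up to an element of $\widehat D$.

In any other term, $f_\lambda$ receives all of $C$. By the choice of $m$, this forces $m_\lambda=m$. The relation thus gives
\[
\zeta(B,C)\sum_{m_\lambda=m}g_\lambda(B)f_\lambda(C)\in\widehat D.
\]
We may cancel the invariant unit $\zeta(B,C)$. The $g_\lambda(B)$ are nonzero elements of $\K$, so this contradicts the linear independence of the $f_\lambda$ modulo $D_m$.
\end{proof}

\begin{lem}\label{Mutation}
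Let $\s'=\mu_k(\s)$, and mark the objects attached to $\s'$ by primes. There are series $\chi^0,\chi^1$ supported in $N_\s^+\cap N_{\s'}^+$ such that
\[
\ch S^\epsilon=\chi^\epsilon\,\Phi_k(X_k),\qquad \ch S'^\epsilon=\Phi_k(X_k^{-1})\,\chi^\epsilon\qquad(\epsilon=0,1).
\]
\end{lem}

\begin{proof}
Write $\delta=\delta_k$.

\emph{Step 1: the mutated exponents.} By \eqref{SeedMut} and \eqref{Divisible}, we have $a'_{ik}=a_{ki}$ and $a'_{ki}=a_{ik}$. For $i,j\neq k$, the numbers
\[
\tilde a_{ij}=a_{ij}+a_{ik}a_{kj}/\delta
\]
satisfy $\tilde a_{ii}=a'_{ii}$ and $\tilde a_{ij}-\tilde a_{ji}=d\{\bfe_j',\bfe_i'\}=a'_{ij}-a'_{ji}$. So the matrix $\tilde a-a'$ is symmetric with zero diagonal. Replacing $a'_{ij}$ by $\tilde a_{ij}$ multiplies all the $\zeta'_\prec$ of a given dimension vector $n$, up to sign, by one nonzero $\fS_n$-invariant factor of degree $\frac12(\tilde a-a')(n,n)$. This does not change the characters. From now on we define $S'$ and its weights using $\tilde a$.

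\emph{Step 2: letters of color $k$ as exterior powers.} Fix a dimension vector $m$ with $m_k=0$, and put $m'=\sum m_i\bfe_i'$. Let $R=R_m$, let $\K=\F_p(A_m)$, and let $x$ be a variable of degree $\delta$. For an order $y_1\prec\dots\prec y_l$ on $A_m$, with colors $i_1,\dots,i_l$, define monic polynomials in $R[x]$ by
\[
\alpha_s=(x-y_s^\delta)^{a_{ki_s}/\delta},\qquad
\beta_s=(x-y_s^\delta)^{a_{i_sk}/\delta},\qquad
\alpha=\prod_s\alpha_s,\qquad \beta=\prod_s\beta_s.
\]
For each $s$, one of $\alpha_s,\beta_s$ equals $1$. Hence $\alpha$ and $\beta$ are coprime. They do not depend on the order. Put $b=\deg_x\beta$ and $b^*=\deg_x\alpha$. Then $m'=m+b\bfe_k$, so
\begin{equation}\label{SameVector}
m+c\,\bfe_k=m'+(b-c)\,\bfe_k'.
\end{equation}

Insert a letter $u$ of color $k$ after the first $s$ letters of the order, and put $x=u^\delta$. Up to sign, its factors with $y_1,\dots,y_l$ multiply to
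\[
g_s=\beta_1\cdots\beta_s\,\alpha_{s+1}\cdots\alpha_l\quad\text{for }\s,\qquad
g_s'=\alpha\beta/g_s\quad\text{for }\s'.
\]
Let $J_\prec=(g_0,\dots,g_l)$ and $J'_\prec=(g'_0,\dots,g'_l)$ be the ideals they generate in $R[x]$.

If there are $c$ letters of color $k$, the factors among them give the inverse of the Vandermonde determinant of $x_1,\dots,x_c$, up to sign. Multiply by this determinant, and identify $\det(h_s(x_t))$ with $h_1\wedge\dots\wedge h_c\in\bigwedge^c_\K\K[x]$. The definitions become
\[
S_{m+c\bfe_k}=\sum_\prec\Sym\bigl(\zeta_\prec\,{\wedge^c}J_\prec\bigr),\qquad
S'_{m'+c\bfe'_k}=\sum_\prec\Sym\bigl(\zeta'_\prec\,{\wedge^c}J'_\prec\bigr).
\]
Here $\prec$ and $\Sym$ refer to $A_m$, and $\wedge^cJ$ is the $R$-span of the $c$-fold wedge products of elements of $J$.

Both ideals contain $\beta=g_l=g_0'$. Identify $M=\K[x]/(\beta)$ with the polynomials of degree less than $b$. Division by $\beta$ gives $J_\prec=L_\prec\oplus\beta R[x]$ and $J'_\prec=L'_\prec\oplus\beta R[x]$, with $L_\prec,L'_\prec\subset M$. Put
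\[
U_c=\sum_\prec\Sym\bigl(\zeta_\prec\,{\wedge^c}L_\prec\bigr),\qquad
U'_c=\sum_\prec\Sym\bigl(\zeta'_\prec\,{\wedge^c}L'_\prec\bigr)\qquad(0\le c\le b).
\]
Let $\Lambda$ be the exterior algebra over $\F_p$ on $\beta,\beta x,\beta x^2,\dots$. These elements are $\fS_m$-invariant, so
\[
\bigoplus_cS_{m+c\bfe_k}=\Bigl(\bigoplus_cU_c\Bigr)\otimes\Lambda,\qquad
\bigoplus_cS'_{m'+c\bfe'_k}=\Lambda\otimes\Bigl(\bigoplus_cU'_c\Bigr).
\]
Up to sign, wedging with $\beta x^s$ is shuffle multiplication by $x^s$, an element of weight $(2s+1)\delta$. It acts on the right for $\s$, because $\beta=g_l$, and on the left for $\s'$, because $\beta=g'_0$. This accounts for the factors $\Phi_k(X_k)$ and $\Phi_k(X_k^{-1})$.

By \eqref{SameVector}, it now suffices to find an isomorphism $U_c\to U'_{b-c}$ that preserves weights. We can then take $\chi^\epsilon$ to be the sum of $\ch U_c$ over all $c$ and all $m$ with $m_0=\epsilon$.

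\emph{Step 3: duality.} For $f,g\in M$, let $(f,g)$ be the sum of the residues of $fg\,dx/(\alpha\beta)$ at the roots of $\beta$. We claim that $L_\prec$ and $L'_\prec$ are dual free $R$-modules of rank $b$ under this pairing.

We have $\beta_sg_{s-1}=\alpha_sg_s$ and $\beta_sg'_s=\alpha_sg'_{s-1}$. Successive division by the $\beta_s$ therefore shows that $L_\prec$ and $L'_\prec$ are spanned over $R$ by the respective families
\begin{equation}\label{Bases}
x^ig_{s-1}\quad\text{and}\quad x^ig'_s\qquad(1\le s\le l,\ \ 0\le i<\deg_x\beta_s).
\end{equation}
Each family has $b$ members. The pairing $(x^ig_{s-1},x^jg'_t)$ is computed from the function $x^{i+j}g_{s-1}/g_t$.
\begin{itemize}
\item If $t<s$, this function has no pole at a root of $\beta$, and the pairing is $0$.
\item If $t\ge s$, it equals $x^{i+j}\alpha_s\cdots\alpha_t/(\beta_s\cdots\beta_t)$. All its finite poles are roots of $\beta$. The pairing is the coefficient of $x^{-1}$ in its expansion at infinity, and so lies in $R$.
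\item If $t=s$, then $\alpha_s=1$, since $\deg_x\beta_s>0$. The pairing is $0$ for $i+j<\deg_x\beta_s-1$, and $1$ for $i+j=\deg_x\beta_s-1$.
\end{itemize}
The matrix of pairings is thus block triangular over $R$ with determinant $\pm1$. This proves the claim, and shows that the pairing on $M$ is nondegenerate.

Let $\omega=1\wedge x\wedge\dots\wedge x^{b-1}$, and write the wedge of the first family in \eqref{Bases} as $\Delta_\prec\,\omega$. To compute $\Delta_\prec$, compare that family with the monic polynomials $x^i\beta_1\cdots\beta_{s-1}$, whose wedge is $\omega$. The transition matrix is block triangular. Its $s$-th diagonal block is multiplication by $\alpha_{s+1}\cdots\alpha_l$ on $\K[x]/(\beta_s)$. The only eigenvalue of this block is the value of that product at $x=y_s^\delta$. Since $y_s^\delta-y_t^\delta=(y_s-y_t)^\delta$, we obtain
\[
\Delta_\prec=\prod_{s<t}(y_s-y_t)^{a_{i_sk}a_{ki_t}/\delta}=\zeta'_\prec/\zeta_\prec.
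\]

Extend the pairing to exterior powers by determinants. Define the Hodge star, an isomorphism $\star:\bigwedge^cM\to\bigwedge^{b-c}M$, by
\[
\xi\wedge\eta=(\eta,\star\xi)\,\omega\qquad\text{for all }\eta\in\textstyle\bigwedge^{b-c}M.
\]
It sends a wedge of $c$ basis vectors of $L_\prec$ to $\pm\Delta_\prec$ times the wedge of the complementary vectors of the dual basis. Hence
\[
\star\bigl(\zeta_\prec\,{\wedge^c}L_\prec\bigr)=\zeta'_\prec\,{\wedge^{b-c}}L'_\prec.
\]
The map $\star$ depends only on $\alpha$ and $\beta$. It is therefore independent of $\prec$ and commutes with $\fS_m$. It follows that $\star U_c=U'_{b-c}$.

\emph{Step 4: weights.} Put $\tau=b+b^*-1$. The pairing on $M$ lowers degrees by $\delta\tau$. So for homogeneous $\xi\in U_c$,
\[
\deg\star\xi=\deg\xi+\delta(b-c)\tau-\delta b(b-1)/2.
\]
We also have $a(m+c\bfe_k,m+c\bfe_k)=a(m,m)+\delta c(b+b^*-c)$ and $\tilde a(m,m)=a(m,m)+\delta bb^*$. Subtracting the degrees of the Vandermonde determinants, we find
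\begin{align*}
\wt\xi&=2\deg\xi-a(m,m)-\delta c\tau,\\
\wt'(\star\xi)&=2\deg\star\xi-a(m,m)-\delta bb^*-\delta(b-c)\tau.
\end{align*}
The difference is $\delta\bigl(b\tau-b(b-1)-bb^*\bigr)=0$.
\end{proof}

The two lemmas give the expansion of a regular frozen variable in every seed.

\begin{prop}\label{Formula}
Suppose that the unfrozen multipliers are integers dividing a prime power $d$. Let $f$ be a regular element that equals the frozen variable $X_0$ in some seed. Then
\[
f_\s=\ch V_\s\qquad\text{for every seed }\s.
\]
In particular, each $f_\s$ is a polynomial with coefficients in $\N[q^{\pm1/d}]$.
\end{prop}

\begin{proof}
First take a seed with $f_\s=X_0$. By \eqref{Sink}, $a_{k0}=0$ for all unfrozen $k$. If $\prec'$ is obtained from $\prec$ by moving the frozen letter to the end, it follows that $\zeta_\prec\in R_n\zeta_{\prec'}$. Hence $D_n=S_n$ unless $n=\bfe_0$, and $\ch V_\s=X_0$.

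Now let $\s$ be any seed and $\s'=\mu_k(\s)$. The series $\chi^0$ of Lemma \ref{Mutation} has constant term $1$, so it has the same inverse in the completions at $\s$ and $\s'$. Lemmas \ref{Free} and \ref{Mutation} give
\[
\ch V_{\s'}=(\chi^0)^{-1}\chi^1,\qquad
\ch V_\s=\Phi_k(X_k)^{-1}\,(\chi^0)^{-1}\chi^1\,\Phi_k(X_k).
\]
Comparing with \eqref{QMut}, we see that $f_\s=\ch V_\s$ if and only if $f_{\s'}=\ch V_{\s'}$. The tree of seeds is connected, so the formula holds everywhere.
\end{proof}

\begin{remark}
Under the same assumption on multipliers, every regular element that has the form $z^n$ in one seed has nonnegative coefficients in all seeds. To see this, adjoin a new frozen basis vector $\bfe_0$ with $\bfe_0-n$ in the kernel of the form. Then $z^{\bfe_0-n}$ is central, and Proposition \ref{Formula} applies to $X_0=z^{\bfe_0-n}z^n$.
\end{remark}

\begin{thm}\label{MainThm}
Let $\fg$ be simple with lacing number $d$. The images of $\bfE_i,\bfF_i,\bfK_i,\bfK_i'$ under $\kappa$, $\overline\kappa$ and $\kappa_0$ are polynomials in the quantum cluster variables of every seed. The coefficients lie in $\N[q^{\pm1/d}]$ for $\kappa$ and $\overline\kappa$, and in $\Z[q^{\pm1/d}]$ for $\kappa_0$.
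\end{thm}

\begin{proof}
Let $\phi$ be $\kappa$ or $\overline\kappa$. All multipliers divide $d\in\{1,2,3\}$. By Theorem \ref{Input}, Proposition \ref{Formula} applies to $\phi(\bfE_i)$ and $\phi(\bfF_i)$.

Write $\phi(\bfK_i)=z^n$ and $\phi(\bfK_i')=z^{n'}$ in the initial seed. Their inverses are regular, so \eqref{Sink} gives $\{\bfe_k,n\}=\{\bfe_k,n'\}=0$ for all unfrozen $k$. By \eqref{MonoMut}, their expansions are $z^n$ and $z^{n'}$ in every seed. Since $\phi(\bfE_i)\neq0$, the first two relations in \eqref{Relations} force $n\neq n'$. The third shows that $z^{n'}-z^n$ is a polynomial in every seed. Hence so are $z^n$ and $z^{n'}$.

The statement for $\kappa_0$ follows from the one for $\kappa$ by Lemma \ref{Folding} below.
\end{proof}

\subsection{Cluster folding}
\label{sec:folding}

Like \cite{IY25}, we pass from $\kappa$ to $\kappa_0$ by showing that folding commutes with mutation. We do so by realizing \eqref{Special} as an evaluation at roots of unity.

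\begin{lem}\label{Folding}
Let $\s$ have a symmetric set $O$ of size $r$. Let $f$ be a regular element that is a polynomial with coefficients in $\Z[q^{\pm1/d}]$ in every seed, and suppose that $f_\s$ is symmetric in $(X_s)_{s\in O}$. Then the specialization \eqref{Special} of $f_\s$ is a polynomial with coefficients in $\Z[q^{\pm1/d}]$ in every seed of the folded mutation class.
\end{lem}

\begin{proof}
Factor $1+T^r=\prod_{s\in O}(1+\theta_sT)$ over $\C$. The set $\{\theta_s\}$ has product $1$ and is closed under inversion. Let $\theta:N\to\C^\times$ be the character with $\theta(\bfe_s)=\theta_s$ for $s\in O$ and $\theta(\bfe_j)=1$ for $j\notin O$. It is trivial on $N^0$.

Let $n\mapsto\bar n$ be the linear map that fixes $N^0$ and sends each $\bfe_s$, $s\in O$, to $\bfe_*/r$. It preserves the skew form. Hence
\[
\pi(z^n)=\theta(n)\,z^{\bar n}
\]
is an algebra homomorphism to the quantum torus of $\frac1rN^0$. On symmetric polynomials it is the specialization \eqref{Special}.

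By \eqref{SeedMut}, a folded mutation at $j\neq *$ lifts to the mutation at $j$, and the folded mutation at $*$ lifts to the product of the mutations at all $s\in O$. In every lifted seed, the basis vectors outside $O$ lie in $N^0$. Those in $O$ have the form $\pm\bfe_s+n$, with the sign and $n\in N^0$ independent of $s$. So in every lifted seed $\pi$ fixes the variables outside $O$, and sends $\prod_s(1+TX_s)$ to $1+T^rX_*$. In particular, it extends to the completions, and
\[
\pi\bigl(\Phi_j(X_j)\bigr)=\Phi_j(X_j)\quad(j\notin O),\qquad
\pi\Bigl(\prod_{s\in O}\Phi_s(X_s)\Bigr)=\Phi_*(X_*).
\]
Applying $\pi$ to \eqref{QMut}, we conclude that the folded expansions of $\pi(f_\s)$ are the images under $\pi$ of the expansions of $f$ in the lifted seeds.

Permutations of $O$ fix $N^0$ and the conjugating series above, so these expansions of $f$ are again symmetric. A symmetric polynomial over $\Z$ is a polynomial over $\Z$ in the elementary symmetric polynomials. The claim follows.
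\end{proof}

\section{Signs in the zero Casimir realization}
\label{sec:discussion}

The elements $\kappa_0(\bfK_i)$ and $\kappa_0(\bfK_i')$ are monomials with coefficient $1$ in every seed. The only assertion of the main theorem of \cite{IY25} that we have not proved is therefore the nonnegativity of the coefficients of $\kappa_0(\bfE_i)$ and $\kappa_0(\bfF_i)$.

The theorem of \cite{DM21} concerns skew-symmetric seeds, and \cite{IY25} treats the other cases by passing to an unfolding. That step needs a further argument, because folding does not preserve positivity. For example, the central element
\[
\sum_{s,t\in O,\ s\neq t}z^{\bfe_s-\bfe_t}
\]
is symmetric and regular, and it has nonnegative coefficients in every seed. Its image under $\pi$ is $-r$. This does not contradict the assertion of \cite{IY25}, but it shows that the sign cannot be read off from positivity in the unfolded algebra.

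Our method gives the following conditional statement.

\begin{prop}
Let $J$ have type $A_{r-1}$, and suppose that $rd$ is a prime power. If $\kappa_0(\bfE_i)$ or $\kappa_0(\bfF_i)$ equals a frozen variable in some folded seed, then it has coefficients in $\N[q^{\pm1/d}]$ in every folded seed.
\end{prop}

\begin{proof}
Multiply all multipliers of the folded seed by $r$, divide the form by $r$, and replace $q$ by $q^r$. This changes neither the quantum torus nor the mutations. The multipliers are now integers dividing $rd$, so Proposition \ref{Formula} applies.
\end{proof}

We do not verify the hypothesis on the generators here. The restriction on $rd$ comes from the identity $(y-y')^\delta=y^\delta-y'^\delta$, which for $\delta=6$ fails in every characteristic. For arbitrary multipliers, Tang \cite{Tan26} obtains quantum Laurent positivity in rank three. We know of no such result in general rank.

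\begin{thebibliography}{GHKK}

\bibitem[Dav17]{Dav17} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).

\bibitem[Dav18]{Dav18} B. Davison, \emph{Positivity for quantum cluster algebras}, Ann. of Math. 187 (2018).

\bibitem[Dav25]{Dav25} B. Davison, \emph{The generic Markov CoHA is not spherically generated}, arXiv:2502.05009.

\bibitem[DM21]{DM21} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem[Efi11]{Efi11} A. I. Efimov, \emph{Quantum cluster variables via vanishing cycles}, arXiv:1112.3601.

\bibitem[FG09]{FG09} V. V. Fock and A. B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[FO97]{FO97} B. Feigin and A. Odesskii, \emph{A family of elliptic algebras}, Int. Math. Res. Not. (1997).

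\bibitem[GGL24]{GGL24} D. Gaiotto, N. Grygoryev and W. Li, \emph{Categories of line defects and cohomological Hall algebras}, arXiv:2406.07134.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GS19]{GS} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[Hec06]{Hec06} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).

\bibitem[IM22]{IM22} I. C.-H. Ip and R. Man, \emph{Positive representations with zero Casimirs}, arXiv:2203.14828.

\bibitem[Ip18]{Ip18} I. C.-H. Ip, \emph{Cluster realization of $\cU_q(\fg)$ and factorizations of the universal $R$-matrix}, Selecta Math. 24 (2018).

\bibitem[Ip20]{Ip20} I. C.-H. Ip, \emph{Parabolic positive representations of $\cU_q(\fg_{\mathbb R})$}, arXiv:2008.08589.

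\bibitem[IY25]{IY25} I. C.-H. Ip and J. Y. Ye, \emph{On the polynomiality conjecture of cluster realization of quantum groups}, J. Algebra 663 (2025), 119--149. We refer to the preprint arXiv:2302.04020.

\bibitem[KS11]{KS11} M. Kontsevich and Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).

\bibitem[LS22]{LS22} D. Labardini-Fragoso and B. Schumann, \emph{Landau--Ginzburg potentials via projective representations}, arXiv:2208.00028.

\bibitem[Nag13]{Nag13} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. 162 (2013).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[SS17]{SS17} G. Schrader and A. Shapiro, \emph{Continuous tensor categories from quantum groups I: algebraic aspects}, arXiv:1708.08107.

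\bibitem[SS19]{SS19} G. Schrader and A. Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).

\bibitem[Tan26]{Tan26} Q. Tang, \emph{Quantum Laurent positivity in rank three}, arXiv:2609.30387.

\end{thebibliography}

\end{document}
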